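# Chains of polygons are pairs of walks: a short proof of Hammond's bound on self-avoiding polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ count the self-avoiding polygons of length $n$ in $\mathbb Z^d$ up to translation, and let $\mu$ be the connective constant. Hammond proved that, for $d=2$, $p_n\mu^{-n}\le n^{-3/2+o(1)}$ on a set of even $n$ of density one. We give a one-page proof of the stronger bound $\sum_{n\ge N}p_n\mu^{-n}\le CN^{-1/2}$. It consists of one injection and a geometric series. The same injection gives the tail bound $CN^{-1+1/d}$ in every dimension, both for the variant model in Hammond's second theorem and for ordinary self-avoiding polygons.

## 1. Introduction

Fix $d\ge2$. A *polygon* is a cycle $P$ in the nearest-neighbour graph $\mathbb Z^d$, and $|P|$ is its length. Let $p_n$ be the number of polygons of length $n$ up to translation. Let $c_n$ be the number of $n$-step self-avoiding walks from the origin. Hammersley [2] (see also [8, Section 3.2]) proved that the limits
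$$\mu=\lim_{n\to\infty,\ n\text{ even}}p_n^{1/n}=\lim_{n\to\infty}c_n^{1/n}$$
exist and are equal. In particular,
$$\chi(z):=\sum_{n\ge0}c_nz^n<\infty\qquad\text{for }0<z<1/\mu. \tag{1}$$

We also consider a variant introduced by Hammond [3]. A *3-edge walk* is a nearest-neighbour walk that traverses no edge more than three times. A *3-edge polygon* is a closed 3-edge walk, taken up to cyclic shift and reversal. Let $\hat p_n$ count those of length $n$ up to translation, and let $\hat\mu=\limsup_n\hat p_n^{1/n}$ be their growth rate.

### Previous results

Concatenation of polygons gives $p_n\le(d-1)\mu^n$ [8, Section 3.2]. For $d=2$, Madras [7] proved $p_n\mu^{-n}\le Cn^{-1/2}$. Hammond [3] proved that, for every $\delta>0$, each of the following holds on a set of even $n$ of density one:

* **(A)** $p_n\mu^{-n}\le n^{-3/2+\delta}$, for $d=2$ [3, Theorem 1.3];
* **(B)** $\hat p_n\hat\mu^{-n}\le n^{-2+1/d+\delta}$, for $d\ge2$ [3, Theorem 1.5].

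I know of no other proof or improvement of these results; see also the review [1]. The predicted exponent in (A) is $5/2$.

Hammond expected (B) to hold for ordinary polygons too, and used the variant to avoid technical difficulties. For ordinary polygons with $d=3$, a generating function bound of Madras [6] corresponds to the exponent $1$. For $d\ge5$, the lace expansion gives stronger bounds than those considered here (see [8, Chapter 6]).

### What is new

**Theorem 1.** *Let $d\ge2$ and $\alpha=1-1/d$. Let $q_n$ denote either $p_n\mu^{-n}$ or $\hat p_n\hat\mu^{-n}$. There is a constant $C=C(d)$ such that*
$$\sum_{n\ge N}q_n\le CN^{-\alpha}\qquad\text{for all }N\ge1.$$

**Corollary 2.** *For $0<\delta<1$, the number of $n\le N$ with $q_n>n^{-2+1/d+\delta}$ is $O(N^{1-\delta})$. In particular, (A) and (B) hold.*

*Proof.* Each such $n$ in $[M,2M)$ contributes at least $(2M)^{-1-\alpha}M^{\delta}$ to a sum that is at most $CM^{-\alpha}$. So there are at most $4CM^{1-\delta}$ of them. Sum over the powers of two $M\le N$. ∎

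Theorem 1 also contains Madras's bound from [7]. It gives Hammond's expected exponent $2-1/d$ for ordinary polygons, which appears to be new for $d=3$ and $d=4$.

The main point, however, is the proof. The proof of (A) in [3] combines five ingredients:

* Madras's case-by-case surgery for merging two polygons;
* a bound on the number of polygons that can be unmerged in many places;
* a resulting convolution inequality for $p_n$;
* the ratio limit theorem $p_{n+2}/p_n\to\mu^2$, which rests on Kesten's pattern theorem;
* an induction over dyadic scales.

We use none of these. We never merge polygons. Instead we link disjoint polygons into a chain by single edges, and observe that the chain is the union of two self-avoiding walks whose common edges are exactly the links.

Section 2 is the entire proof of the planar bound, and hence of (A). Its only input is (1), which [3] also relies on. Sections 3 and 4 treat higher dimensions and the variant model.

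**Credit.** Sliding one polygon against another at many heights is due to Madras [7], and bounding polygons by pairs of walks appears in [6]. Marking places by overused edges, and the use of the Loomis–Whitney inequality in this problem, appear in [3]. The geometric series argument is in the spirit of Kesten's treatment of irreducible bridges [4].

## 2. The plane

Let $d=2$ and fix an integer $t\ge1$. Let $\mathcal T$ be the set of polygons, up to translation, that meet at least $2t$ rows of $\mathbb Z^2$. Put
$$F(z)=\sum_{P\in\mathcal T}z^{|P|}.$$

**Building a chain.** Choose $k\ge1$, polygons $P_1,\dots,P_k\in\mathcal T$, and overlaps $s_1,\dots,s_{k-1}\in\{1,\dots,t\}$. We place the polygons in a rising staircase and mark two vertices $a_i,b_i$ on each $P_i$. Whenever several choices are possible, we fix one arbitrarily.

Place $P_1$ so that a vertex $a_1$ of its bottom row is at the origin. Once $P_i$ is placed, put $P_{i+1}$ far to its right, at the height where the bottom $s_i$ rows of $P_{i+1}$ are the top $s_i$ rows of $P_i$. Slide $P_{i+1}$ to the left, one unit at a time. Stop as soon as some vertex $a_{i+1}$ of $P_{i+1}$ is the right-hand neighbour of some vertex $b_i$ of $P_i$. This must happen, because the two polygons share a row, and they are still disjoint when it does. Call the edge $b_ia_{i+1}$ a *link*. Finally, let $b_k$ be a vertex in the top row of $P_k$.

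The bottom $t$ rows of each $P_i$ lie strictly below its top $t$ rows. This has two consequences.

* We have $a_i\ne b_i$, since $a_i$ lies in the former rows and $b_i$ in the latter.
* The polygons before $P_i$ lie strictly below the polygons after $P_i$. Consecutive polygons are disjoint by construction, so all $k$ polygons are pairwise disjoint.

**A chain is a pair of walks.** The vertices $a_i$ and $b_i$ split $P_i$ into two arcs. Colour one red and the other blue. The red arcs and the links form a self-avoiding walk from the origin to $b_k$. So do the blue arcs and the links. The two walks have total length
$$|P_1|+\dots+|P_k|+2(k-1).$$

This pair of walks determines $k$, the $P_i$ and the $s_i$. Indeed, the links are exactly the edges common to both walks. Deleting them cuts each walk into its $k$ arcs. The $i$th red arc and the $i$th blue arc form $P_i$, in position, and $s_i$ is the number of rows shared by $P_i$ and $P_{i+1}$.

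**Counting.** By this injection and (1), for $0<z<1/\mu$,
$$\sum_{k\ge1}(tz^2)^{k-1}F(z)^k\le\chi(z)^2<\infty .$$
A convergent geometric series has ratio less than one, so $tz^2F(z)<1$. Letting $z\uparrow1/\mu$ gives $F(1/\mu)\le\mu^2/t$.

A polygon with at least $4t^2$ vertices meets at least $2t$ rows or at least $2t$ columns. By symmetry,
$$\sum_{n\ge4t^2}p_n\mu^{-n}\le2F(1/\mu)\le\frac{2\mu^2}{t}.$$
Since $t\ge1$ is arbitrary, this proves Theorem 1 for ordinary polygons in $\mathbb Z^2$, and with it (A). ∎

## 3. All dimensions

Only the rule for placing the polygons changes. We separate non-consecutive polygons using the lexicographic order $<$ on $\mathbb Z^d$. This order is total and translation invariant, and each coordinate vector satisfies $e_j>0$. For a set $A$, we write $A<u$ if every element of $A$ is less than $u$, and similarly $u<A$.

The Loomis–Whitney inequality [5] states that a finite set $D\subset\mathbb Z^d$ satisfies $|D|^{d-1}\le\prod_{j=1}^d|\pi_jD|$, where $\pi_j$ deletes the $j$th coordinate. Hence, for some $j$, the set $D$ meets at least $|D|^{\alpha}$ lines parallel to $e_j$.

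Fix an integer $t\ge1$. Call a finite subset of $\mathbb Z^d$ *balanced* if it has at least $t$ elements $<0$ and at least $t$ elements $>0$. Every finite set with more than $2t$ elements has a balanced translate: move its $(t+1)$st smallest element to the origin.

**Lemma 3.** *If $A$ and $B$ are balanced, then at least $t^{\alpha}$ vectors $u\in\mathbb Z^d$ have the following properties:*

* **(a)** *$A<u$ and $0<B+u$;*
* **(b)** *$A$ and $B+u$ are disjoint;*
* **(c)** *some $b\in A$ with $b>0$ is adjacent to some $a\in B+u$ with $a<u$.*

*Proof.* Let $w$ be the larger of $\max A$ and $-\min B$, so that (a) says $u>w$. Put
$$D=\{v>w:\ A\cap(B+v)\neq\emptyset\}.$$
This set is finite. If $w=\max A$, then $D$ contains $w-y$ for every $y\in B$ with $y<0$. If $w=-\min B$, then $D$ contains $w+x$ for every $x\in A$ with $x>0$. In both cases $|D|\ge t$. So, for some $j$, the set $D$ meets at least $t^\alpha$ lines parallel to $e_j$.

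On each such line, take the largest point $v$ of $D$ and set $u=v+e_j$. Different lines give different vectors $u$. Since $u>w$ and $u\notin D$, properties (a) and (b) hold. For (c), choose $b\in A\cap(B+v)$. As $v>w$, we have $0<B+v$ and $A<v$, so $0<b<v$. Then $a=b+e_j$ lies in $B+u$ and satisfies $a<u$. ∎

**Building a chain.** Let $\mathcal T$ contain one representative, with balanced vertex set, of each translation class of polygons with more than $2t$ vertices. Put $F(z)=\sum_{P\in\mathcal T}z^{|P|}$.

Choose $k\ge1$ and $P_1,\dots,P_k\in\mathcal T$. For each $i<k$, choose a vector $u_i$ given by Lemma 3 for the vertex sets of $P_i$ and $P_{i+1}$. Set
$$m_i=u_1+\dots+u_{i-1},\qquad Q_i=P_i+m_i.$$
By (a), each $u_i>0$, so the $m_i$ increase. Also by (a), $Q_i<m_{i+1}$ and $m_i<Q_{i+1}$. Therefore
$$Q_i<m_{i+1}\le m_{j-1}<Q_j\qquad\text{whenever }j\ge i+2.$$
Together with (b), this shows that the $Q_i$ are pairwise disjoint.

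By (c), we may fix a link $b_ia_{i+1}$ from $Q_i$ to $Q_{i+1}$ with $b_i>m_i$ and $a_{i+1}<m_{i+1}$. Put $a_1=\min Q_1$ and $b_k=\max Q_k$. Then $a_i<m_i<b_i$ for every $i$, so $a_i\ne b_i$.

**Counting.** Form the red and blue walks from $a_1$ to $b_k$ as in Section 2, and translate them to start at the origin. As before, they determine $Q_1,\dots,Q_k$ up to a common translation. Hence they determine $k$, the $P_i$ and the $u_i$. For $0<z<1/\mu$ we obtain
$$\sum_{k\ge1}(t^\alpha z^2)^{k-1}F(z)^k\le\chi(z)^2<\infty .$$
Thus $t^\alpha z^2F(z)<1$, and letting $z\uparrow1/\mu$ gives
$$\sum_{n>2t}p_n\mu^{-n}\le\mu^2t^{-\alpha}.$$
This proves Theorem 1 for ordinary polygons in every dimension. ∎

## 4. The 3-edge model

We need a substitute for (1). The analogue of Hammersley's theorem is stated in [3] with the proof omitted, so we prove the part that we use. The argument is the classical one (see [2] and [8, Section 3.2]).

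Call a walk $\gamma_0,\dots,\gamma_n$ a *bridge* if $\gamma_0\le\gamma_i\le\gamma_n$ for all $i$, in the lexicographic order. Let $\beta_n$ count the $n$-step 3-edge bridges from the origin.

**Lemma 4.** *$\sum_n\beta_nz^n<\infty$ for $0<z<1/\hat\mu$.*

*Proof.* At least $\beta_n/(2n+1)^d$ of these bridges share an endpoint. Write this endpoint as $v-e_1$. It is lexicographically at least $0$, so $v_1\ge1$.

Extend each of these bridges to an infinite walk by setting $\gamma_{i+n+1}=\gamma_i+v$. The successive copies of the bridge lie in the disjoint order intervals $[jv,(j+1)v)$ and are joined by single steps. So the infinite walk is a 3-edge walk.

Let $\ell(x)=v_1x_2-v_2x_1$. Then $\ell(v)=0$, so $\ell(\gamma_i)$ has period $n+1$ in $i$. Also $\ell(e_2)>0$. Given two of the extended bridges $\gamma,\gamma'$, choose $r,s\in\{0,\dots,n\}$ to maximize $\ell(\gamma_r)$ and minimize $\ell(\gamma'_s)$. Consider the walks
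$$(\gamma_{r+i}-\gamma_r)_{0\le i\le n+1}\qquad\text{and}\qquad(\gamma'_{s+i}-\gamma'_s+e_2)_{0\le i\le n+1}.$$
The first runs from $0$ to $v$ within $\{\ell\le0\}$. The second runs from $e_2$ to $v+e_2$ within $\{\ell>0\}$. Follow the first, step to $v+e_2$, follow the second backwards, and step to $0$. The result is a closed 3-edge walk of length $2n+4$. Together with $r$ and $s$, it determines $\gamma$ and $\gamma'$.

There are at most $2(2n+4)\hat p_{2n+4}$ closed 3-edge walks of this length from the origin. Hence
$$\beta_n^2\le(2n+1)^{2d}(n+1)^2(4n+8)\,\hat p_{2n+4},$$
and so $\limsup_n\beta_n^{1/n}\le\hat\mu$. ∎

**Proof of Theorem 1 for 3-edge polygons.** Define $\mathcal T$ and $F$ as in Section 3, now using 3-edge polygons with more than $2t$ distinct vertices. The construction of the chain $Q_1,\dots,Q_k$ and its links used only vertex sets, so it applies unchanged.

Traverse $Q_i$ starting from a visit to $a_i$, cut it at a visit to $b_i$, and reverse the second part. This gives a red arc and a blue arc from $a_i$ to $b_i$, which together determine $Q_i$. The red walk follows the red arcs and crosses each link once. The blue walk follows the blue arcs and crosses each link three times: forwards, backwards and forwards again.

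Both are 3-edge walks, because the $Q_i$ are vertex-disjoint and no link is an edge of any $Q_i$. Both are bridges, because
$$a_1<m_1\le m_{j-1}<Q_j\quad(j>1),\qquad Q_j<m_{j+1}\le m_k<b_k\quad(j<k),$$
while $a_1=\min Q_1$ and $b_k=\max Q_k$.

In total, the two walks traverse each link four times and every other edge at most three times. So the pair, translated to start at the origin, identifies the links. As before, it then determines the arcs, and hence $k$, the $P_i$ and the $u_i$. By Lemma 4, for $0<z<1/\hat\mu$,
$$\sum_{k\ge1}(t^\alpha z^4)^{k-1}F(z)^k\le\Big(\sum_n\beta_nz^n\Big)^2<\infty .$$
It follows that $F(1/\hat\mu)\le\hat\mu^4t^{-\alpha}$.

A set of at most $2t$ vertices spans at most $2dt$ edges. So a 3-edge polygon of length greater than $6dt$ has more than $2t$ vertices, and
$$\sum_{n>6dt}\hat p_n\hat\mu^{-n}\le\hat\mu^4t^{-\alpha}.$$
This completes the proof of Theorem 1, and with it (B). ∎
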